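\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\LS}{\mathcal{L}}
\newcommand{\Li}{\widetilde{\mathcal{L}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ai}{\widetilde{\mathcal{A}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

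\begin{document}

\title[Chen-Wang formulas in any dimension]{Chen-Wang formulas and Stein-type integration for log-concave measures in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Chen-Wang variational formula for the Poincar\'e constant $C(p)$ of a smooth log-concave density $p$ on $\R^d$. It determines $C(p)$ within a factor 2, whatever the dimension. As a consequence, two Langevin diffusions driven by the same noise approach each other in mean square at least as fast as $e^{-t/C(p)}$, with no uniform convexity. We deduce that the diffusion of any log-concave density forgets a typical starting point, in total variation, after a time $C(p)(\log d+O(1))$, even when no logarithmic Sobolev inequality holds. A similar bound holds for the proximal sampler. We also build nested intervals containing $C(p)$, and show that the mean of the $n$-th iterated Stein kernel gives $C(p)$ within a factor $(10^5dn^4)^{1/n}$. The main tool is an operator on matrix fields which preserves positive definiteness. Examples show that the variational formula is not an identity when $d\ge2$, and that it fails by an arbitrarily large factor without log-concavity.
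\end{abstract}
\maketitle

\section{Introduction and overview of main results}

Let $p=e^{-V}$ be a probability density on $\R^d$. Its Poincar\'e constant $C(p)$ is the least $C$ such that
\begin{equation}\label{PI}
\Var_p[h]\le C\,\E_p[|\nabla h|^2]
\end{equation}
for every $h$ in the Sobolev space $H^1(p)$. The number $1/C(p)$ is the spectral gap of $\LS=\Delta-\ip{\nabla V}{\nabla}$, the generator of the Langevin diffusion
\begin{equation}\label{SDE}
dX_t=-\nabla V(X_t)\,dt+\sqrt2\,dB_t .
\end{equation}

Any test function in \eqref{PI} bounds $C(p)$ from below. On the line, upper bounds can also be had from a single function, through the formula of Chen and Wang \cite{CW,Chen}:
\begin{equation}\label{CW1}
\frac1{C(p)}=\sup_{f'>0}\ \inf_{\R}\frac{-(\LS f)'}{f'} .
\end{equation}
Germain and Swan \cite{GS} rewrite \eqref{CW1} by means of an integral operator $\Li$ which sends the constant 1 to the Stein kernel of $p$. Iterating $\Li$, they obtain nested intervals containing $C(p)$ and, when $\Li$ is compact, sequences converging to it. They single out the passage to higher dimensions as a difficult problem. The obstacle is that the whole theory rests on the positivity of $f'$, and a gradient in $\R^d$ has no sign.

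Multivariate lower bounds on the gap in the spirit of \eqref{CW1} do exist. Chen and Wang \cite{CW} derive them from couplings. Arnaudon, Bonnefont and Joulin \cite{ABJ} derive them from intertwinings, and ask when their bound can be made sharp. Other criteria average the smallest eigenvalue of $\nabla^2V$ along the diffusion \cite{CFG}; see also \cite{Mon}. As far as we know, none of these bounds has been shown to be accurate within a constant factor over all log-concave densities. For general Markov processes, co-adapted couplings need not reach the spectral gap \cite{BKe}. The simplest coupling, in which two solutions of \eqref{SDE} share the same noise, is studied in \cite{BCJ,FGS}.

When $V$ is convex, $C(p)$ is finite \cite{Bob}, and its order of magnitude is now known. The recent proof of the Kannan-Lov\'asz-Simonovits conjecture (\cite[Theorem 1.1]{BKL}, see also \cite{BKa}) gives a universal constant $K$ with
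\begin{equation}\label{KLS}
\|\Cov_p\|_\op\le C(p)\le K\,\|\Cov_p\|_\op .
\end{equation}
This does not say whether trajectories contract. Nor does it give a good bound on the time that \eqref{SDE} needs to forget its starting point. Indeed \eqref{PI} controls the $\chi^2$ divergence, which is typically exponential in $d$ at time 1, so the resulting time is of order $d\,C(p)$. The usual route to a time of order $\log d$ is a logarithmic Sobolev inequality \cite{BGL}. Such an inequality may fail for log-concave densities, and for isotropic convex bodies its constant can be of the order of the diameter \cite{LV}.

In this paper we extend \eqref{CW1} and the iterations of \cite{GS} to log-concave densities on $\R^d$, and use the extension to settle both points. Positive functions are replaced by fields of positive definite matrices. None of our theorems depends on \eqref{KLS}.

We now fix notation. Unless stated otherwise, we assume that
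\begin{itemize}
\item[(H)] $V\in C^\infty(\R^d)$, and $H:=\nabla^2V\succeq\rho\,\Id$ for some $\rho\ge0$.
\end{itemize}
Here $\preceq$ is the order on symmetric matrices, and the case of interest is $\rho=0$. We write $|\cdot|$ and $\ip\cdot\cdot$ for the Euclidean or Hilbert-Schmidt norm and scalar product, and $\|\cdot\|$ and $\ip\cdot\cdot_p$ for those of $L^2(p)$. The solution of \eqref{SDE} started at $x$ is $X_t^x$; all starting points use the same Brownian motion. The Jacobian matrix $J_t$ of $x\mapsto X_t^x$ solves
\[
\tfrac{d}{dt}J_t=-H(X_t)J_t,\qquad J_0=\Id ,
\]
so it is invertible and $\|J_t\|_\op\le1$. The semigroup $P_t=e^{t\LS}$ satisfies $\nabla P_th(x)=\E[J_t^T\nabla h(X^x_t)]$.

\subsection{Overview of the main results}

We start with the objects that take the place of $f'$ and $(\LS f)'$.

\medskip
\noindent\textbf{Definition 1.} {\it A gauge is a smooth function $N>0$ on $\R^d\times(\R^d\setminus\{0\})$ with $N(x,sv)=|s|N(x,v)$. For a gauge $N$ and a matrix field $M$, put
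\[
\G N=\LS_xN-\ip{H(x)v}{\nabla_vN},\qquad \A M=-\LS M+HM+MH ,
\]
where $\LS$ acts on each entry of $M$. Define
\[
\kappa(p)=\sup_N\ \inf_{x,v}\frac{-\G N(x,v)}{N(x,v)},
\]
and let $\Lambda(p)$ be the bottom of the spectrum of $\A$ on symmetric matrix fields in $L^2(p)$.}
\medskip

If $d=1$, a gauge has the form $f'(x)|v|$ and $\G N=(\LS f)'|v|$. So $\kappa(p)$ is then the right-hand side of \eqref{CW1}. Our first result is the following (see Theorem \ref{thmCW}).

\medskip
\noindent\textbf{Theorem 1 (Chen-Wang formula).} {\it In every dimension,
\[
\kappa(p)\le\frac1{C(p)}\le\Lambda(p)\le2\kappa(p).
\]}

The last inequality only needs gauges of the form $\ip{M(x)v}{v}^{1/2}$. It leads to a converse of the Bakry-\'Emery criterion: there is always a Riemannian distance which the flow contracts in mean square, from every pair of points, at any prescribed rate below $1/C(p)$ (Corollary \ref{cormetric}). Both ends of the range $1\le\Lambda(p)C(p)\le2$ are attained in every dimension. The equality $\kappa(p)=1/C(p)$ is false in general when $d\ge2$, and no converse to $\kappa(p)\le 1/C(p)$ holds without convexity (Section \ref{sec:ex}). We do not know whether 2 is the best constant in $1/C(p)\le2\kappa(p)$.

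The operator $\Ai=\A^{-1}$ preserves the order $\preceq$, so it can be iterated (see Theorem \ref{thmnested}).

\medskip
\noindent\textbf{Theorem 2 (Nested intervals).} {\it Let $M_0\in L^2(p)$ be a positive definite matrix field and $M_n=\Ai^nM_0$. Let $\alpha_n,\beta_n$ be the best constants in $\alpha_nM_n\preceq M_{n+1}\preceq\beta_nM_n$. The intervals $[\alpha_n,2\beta_n]$ are nested and contain $C(p)$.}
\medskip

To reach the exact value of $C(p)$ we use the operator $\Li(\nabla h)=\nabla(-\LS)^{-1}(h-\E_p[h])$, which is that of \cite{GS} when $d=1$. Define matrix fields $\tau_n$ by $\tau_nv=\Li^nv$ for constant vectors $v$. Then $\tau_1$ is the Stein kernel of \cite{CFP}, and $\E_p[\tau_1]=\Cov_p$. The next result needs no compactness (see Theorem \ref{thmconv}).

\medskip
\noindent\textbf{Theorem 3 (Intervals shrinking to $C(p)$).} {\it For every $n\ge1$,
\[
\|\E_p[\tau_n]\|_\op^{1/n}\le C(p)\le(10^5dn^4)^{1/n}\,\|\E_p[\tau_n]\|_\op^{1/n}.
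\]}

Thus $O(\varepsilon^{-1}\log(d/\varepsilon))$ integrations, started from linear functions, give $C(p)$ within a factor $1+\varepsilon$. By \eqref{KLS} the factor $d$ is unnecessary when $n=1$. We do not know whether it can be removed for all $n$.

We finally come to the dynamics. Write $D(\cdot|\cdot)$ for relative entropy. When $X_0\sim p$, the mutual information
\[
I(X_0;X_t)=\int D\big(\mathrm{Law}(X_t^x)\,\big|\,p\big)\,p(x)\,dx
\]
measures the distance to equilibrium from a typical starting point. The following summarizes Theorems \ref{thmsync} and \ref{thminfo}.

\medskip
\noindent\textbf{Theorem 4 (Contraction and mixing).} {\it Let $X,X'$ solve \eqref{SDE} with the same noise and independent starting points of density $p$. For all $t>0$,
\[
\E|X_t-X'_t|^2\le2d\,C(p)\,e^{-t/C(p)}
\qquad\text{and}\qquad
I(X_0;X_t)\le-\frac d2\log\big(1-e^{-t/C(p)}\big).
\]
The second bound holds for every log-concave density, and in particular for reflected Brownian motion in a convex body.}
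\medskip

The second bound is the mutual information of an Ornstein-Uhlenbeck process with half the spectral gap. Let $\varepsilon\le1/2$. By Pinsker's inequality, the total variation distance between $\mathrm{Law}(X_t^x)$ and $p$ is at most $\varepsilon$ on average over $x\sim p$ as soon as
\[
t\ge C(p)\log(d/\varepsilon^2).
\]
With \eqref{KLS}, this is a time $O(\log(d/\varepsilon))$ for every isotropic log-concave density. The Gaussian case shows that the order $\log d$ is optimal. Theorem \ref{thmprox} gives the analogue for the proximal sampler, a Markov chain used for sampling log-concave densities and convex bodies \cite{LST,CCSW,KVZ}.

\subsection{Structure of the paper}

Section \ref{sec:prel} collects the properties of $-\LS+H$ and of $\A$; most of them are proved in Appendix \ref{sec:further}. Section \ref{sec:main} contains the full statements and proofs of the results above. Section \ref{sec:ex} gives examples which show their limits, with proofs in Appendix \ref{sec:proofex}.

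\section{Preliminaries}\label{sec:prel}

\subsection{The operator on vector fields}

We fix smooth cutoffs $\chi_R=\chi_1(\cdot/R)$, where $0\le\chi_1\le1$ has compact support and equals 1 near the origin. The first lemma is classical. The field $b$ in it is zero everywhere in the paper except in Proposition \ref{propdom} and Example \ref{exradial}.

\begin{lemma}\label{lemFK}
Let $W$ be a smooth field of Hermitian $m\times m$ matrices, bounded from below, and let $b$ be a smooth real vector field with compact support. On $\mathbb C^m$-valued functions put $\nabla_b=\nabla+ib$ and $\mathcal K=\nabla_b^*\nabla_b+W$, the adjoint being taken in $L^2(p)$.
\begin{enumerate}
\item If $U$ is smooth, $\mathcal KU=sU$ with $s\in\R$, and $\varphi$ is real, Lipschitz and compactly supported, then
\begin{equation}\label{IMS}
\E_p\big[|\nabla_b(\varphi U)|^2+\varphi^2\ip{WU}{U}\big]=s\|\varphi U\|^2+\E_p\big[|\nabla\varphi|^2|U|^2\big].
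\end{equation}
\item $\mathcal K$ is essentially self-adjoint on $C_c^\infty$, and
\[
e^{-t\mathcal K}U(x)=\E\Big[e^{i\int_0^t\ip{b(X_r^x)}{\circ dX_r^x}}R_tU(X_t^x)\Big],
\quad\text{where}\quad \tfrac d{dt}R_t=-R_tW(X_t^x),\ R_0=\Id .
\]
\end{enumerate}
\end{lemma}

For a vector field $u$, set
\[
\delta u=-\operatorname{div}u+\ip{\nabla V}u,\qquad \Q(u)=\E_p\big[|\nabla u|^2+\ip{Hu}u\big].
\]
Thus $\Q$ is the quadratic form of $-\LS+H$. Differentiation gives
\begin{equation}\label{intertw}
(-\LS+H)\nabla h=-\nabla\LS h,\qquad \delta(-\LS+H)u=-\LS\,\delta u .
\end{equation}
For $u\in C_c^\infty$, two integrations by parts give Bochner's identity
\begin{equation}\label{Bochner}
\|\delta u\|^2=\E_p\big[\tr((\nabla u)^2)+\ip{Hu}u\big]\le\Q(u),
\end{equation}
with equality when $u$ is a gradient. It follows that $\Q(u)\ge\|u\|^2/C(p)$ for gradients. Convexity extends this to all vector fields.

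\begin{proposition}\label{propvec}
Under (H), $\Q(u)\ge\|u\|^2/C(p)$ for every vector field $u$ with components in $H^1(p)$.
\end{proposition}

This is a weighted version of a result of Guerini and Savo \cite{GuS} on differential forms in convex domains, and our proof adapts their comparison between 1-forms and 2-forms.

By \eqref{PI}, gradients form a closed subspace of $L^2(p;\R^d)$. On it, $\Li$ is the inverse of $\nabla\nabla^*$. Hence $\Li$ is self-adjoint and nonnegative, with norm $C(p)$.

\subsection{The operator on matrix fields}

Take for $W$ the map $M\mapsto HM+MH$ on symmetric matrices. Lemma \ref{lemFK} shows that $\A$ is essentially self-adjoint and that
\begin{equation}\label{St}
S_tM(x):=e^{-t\A}M(x)=\E\big[J_t^TM(X_t^x)J_t\big].
\end{equation}
So $S_t$ preserves $\preceq$ and maps positive definite fields to positive definite fields. The next observation is short, but everything about $\A$ follows from it.

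\begin{proposition}\label{propA}
Under (H), $\Lambda(p)\ge1/C(p)+\rho$. The operator $\Ai=\int_0^\infty S_t\,dt$ is self-adjoint, has norm $1/\Lambda(p)$, and preserves both $\preceq$ and positive definiteness.
\end{proposition}

\begin{proof}
Let $M\in C_c^\infty$ be a matrix field, symmetric or not, with columns $m_1,\dots,m_d$. Then
\begin{equation}\label{columns}
\ip{M}{\A M}_p=\sum_{j=1}^d\Q(m_j)+\E_p\big[\tr(MHM^T)\big].
\end{equation}
By Proposition \ref{propvec} this is at least $(1/C(p)+\rho)\|M\|^2$. The rest follows from \eqref{St}.
\end{proof}

In other words, the second moment of $J_t$ decays at least as fast as its mean. A similar mechanism is known for products of independent projections \cite{SV}.

We shall also use the following fact about symmetric matrices:
\begin{equation}\label{trace}
-A\preceq Y\preceq A\ \text{ and }\ -B\preceq Z\preceq B\quad\Longrightarrow\quad\ip YZ\le\ip AB .
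\end{equation}
It follows by adding $\ip{A-Y}{B+Z}\ge0$ and $\ip{A+Y}{B-Z}\ge0$.

\section{Statements and proofs of the main results}\label{sec:main}

\subsection{Variational bounds on $C(p)$}

We first show that every gauge gives a bound on $C(p)$. This is the coupling argument of \cite{CW} in infinitesimal form. It does not need convexity.

\begin{proposition}\label{propdom}
Assume only that $V$ is smooth and $H$ is bounded from below. For every $b$ as in Lemma \ref{lemFK} and every $u\in C_c^\infty(\R^d;\mathbb C^d)$,
\begin{equation}\label{dom}
\E_p\big[|\nabla_bu|^2+\ip{Hu}u\big]\ge\kappa(p)\|u\|^2 .
\end{equation}
Moreover $\kappa(p)\le1/C(p)$.
\end{proposition}

\begin{proof}
Let $N$ be a gauge with $\G N\le-kN$. Since $\G$ is the generator of $(X_t,J_tv)$, the process $e^{kt}N(X_t^x,J_tv)$ is a nonnegative local supermartingale. Hence $\E[N(X_t^x,J_tv)]\le e^{-kt}N(x,v)$.

As $u$ has compact support, there is $c$ with $|\ip{u(x)}v|\le cN(x,v)$ for all $x$ and all real $v\neq0$. Apply Lemma \ref{lemFK} with $W=H$, so that $R_t=J_t^T$. We get
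\[
|\ip{e^{-t\mathcal K}u(x)}v|\le\E|\ip{u(X_t^x)}{J_tv}|\le ce^{-kt}N(x,v).
\]
Integrating over the support of $u$ gives $\ip u{e^{-t\mathcal K}u}_p\le c'e^{-kt}$. If $\|u\|=1$, Jensen's inequality for the spectral measure bounds the left-hand side from below by $\exp(-t\ip u{\mathcal Ku}_p)$. Letting $t\to\infty$ proves \eqref{dom}.

With $b=0$ and $u=\nabla h$, \eqref{Bochner} and \eqref{dom} give $\|\LS h\|^2\ge\kappa(p)\ip h{-\LS h}_p$ on the core $C_c^\infty$. So $-\LS$ has no spectrum in $]0,\kappa(p)[$. Its kernel consists of the constants, whence $\kappa(p)\le1/C(p)$.
\end{proof}

\begin{theorem}[Chen-Wang variational formula]\label{thmCW}
Under (H),
\[
\frac{\Lambda(p)}2\le\kappa(p)\le\frac1{C(p)}\le\Lambda(p)-\rho .
\]
More precisely, for every $s\in[0,\Lambda(p)[$ there is a smooth positive definite matrix field $M$ with $\A M=sM+\Id$, and the gauge $N=\ip{Mv}v^{1/2}$ satisfies $\G N\le-(s/2)N$.
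\end{theorem}

\begin{proof}
In view of Propositions \ref{propA} and \ref{propdom}, only the last sentence needs a proof. Put
\[
M=(\A-s)^{-1}\Id=\int_0^\infty e^{st}S_t\Id\,dt\in L^2(p).
\]
It solves $\A M=sM+\Id$, so it is smooth by elliptic regularity. It dominates the field $\int_0^1\E[J_t^TJ_t]\,dt$, which is continuous and positive definite at every point. Hence $N$ is a gauge. Finally,
\[
2N\,\G N+2|\nabla_xN|^2=\G(N^2)=-\ip{(\A M)v}v\le-sN^2 . \qedhere
\]
\end{proof}

\begin{corollary}\label{cormetric}
Under (H), for every $s\in[0,\Lambda(p)[$ there is a Riemannian distance $d_M$ on $\R^d$ such that
\[
\E\big[d_M(X_t^x,X_t^y)^2\big]\le e^{-st}d_M(x,y)^2\qquad\text{for all }x,y\in\R^d,\ t\ge0 .
\]
\end{corollary}

\begin{proof}
Take $M$ from Theorem \ref{thmCW}, and let $d_M(x,y)^2$ be the infimum of $\int_0^1\ip{M(\gamma)\gamma'}{\gamma'}$ over smooth curves $\gamma$ from $x$ to $y$. Since $\G(N^2)\le-sN^2$, the supermartingale argument above gives
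\[
\E\ip{M(X_t^z)J_tv}{J_tv}\le e^{-st}\ip{M(z)v}v\qquad\text{for all }z,v.
\]
Apply this along the curve $r\mapsto X_t^{\gamma(r)}$ and minimize over $\gamma$.
\end{proof}

On the line, the Stein kernel is the Poincar\'e weight of smallest mean \cite{GS}, and Fathi \cite{Fathi} constructs a Poincar\'e weight of mean $\Cov_p$ in $\R^d$. The operator $\Ai$ produces a weight whose mean trace is at most twice as large, and which also serves for the logarithmic Sobolev inequality.

\begin{proposition}\label{propweight}
Assume (H) and let $T=2\Ai\,\Id$. Then $\E_p[\tr T]\le2\tr\Cov_p$ and, for all $h\in C_c^\infty$,
\[
\Var_p[h]\le\E_p\ip{T\nabla h}{\nabla h},\qquad \Ent_p[h^2]\le2\,\E_p\ip{T\nabla h}{\nabla h}.
\]
\end{proposition}

\begin{proof}
For $u\in C_c^\infty$, \eqref{Bochner} gives $2\E_p[u_j]=2\Cov_p[x_j,\delta u]\le\Var_p[x_j]+\Q(u)$. Apply this to the $j$-th column of $M$ and use \eqref{columns}:
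\[
\ip\Id{\Ai\,\Id}_p=\sup_{M\in C_c^\infty}\big\{2\E_p[\tr M]-\ip M{\A M}_p\big\}\le\tr\Cov_p .
\]
Next let $Y=\nabla h\nabla h^T$ and $f=h^2+\varepsilon$. The Cauchy-Schwarz inequality gives
\[
|\nabla P_th|^2\le\tr S_tY,\qquad |\nabla P_tf|^2\le4P_tf\,\tr S_tY .
\]
By self-adjointness, $2\int_0^\infty\E_p[\tr S_tY]\,dt=\ip TY_p$. Insert these facts in the identities
\[
\Var_p[h]=2\int_0^\infty\E_p[|\nabla P_th|^2]\,dt,\qquad \Ent_p[f]=\int_0^\infty\E_p\Big[\frac{|\nabla P_tf|^2}{P_tf}\Big]dt
\]
(see \cite{BGL}), and let $\varepsilon\to0$.
\end{proof}

\subsection{Recursive approximation of $C(p)$}

\begin{theorem}\label{thmnested}
Assume (H). Let $M_0\in L^2(p)$ be a.e.\ positive definite and $M_n=\Ai^nM_0$. Let $\alpha_n$ be the largest and $\beta_n\le\infty$ the smallest constant such that $\alpha_nM_n\preceq M_{n+1}\preceq\beta_nM_n$ a.e. Then
\[
\alpha_n\le\alpha_{n+1}\le1/\Lambda(p)\le\beta_{n+1}\le\beta_n,\qquad \alpha_n\le C(p)\le2\beta_n .
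\]
\end{theorem}

\begin{proof}
Monotonicity follows by applying $\Ai$ to the defining inequalities. Moreover
\[
\alpha_n\|M_n\|^2\le\ip{M_n}{\Ai M_n}_p\le\|M_n\|^2/\Lambda(p).
\]
Suppose $\beta_n<\infty$, and let $Y$ satisfy $-cM_n\preceq Y\preceq cM_n$ for some $c$. Then $\pm\Ai^kY\preceq c\beta_n^kM_n$ for every $k$, so \eqref{trace} gives $\ip Y{\Ai^kY}_p\le c^2\beta_n^k\|M_n\|^2$. The spectral measure of $Y$ is therefore supported in $[0,\beta_n]$. Such fields $Y$ are dense because $M_n$ is positive definite. Hence $1/\Lambda(p)=\|\Ai\|\le\beta_n$. The last claim follows from $1/\Lambda(p)\le C(p)\le2/\Lambda(p)$.
\end{proof}

We turn to Theorem 3. On the line, a first eigenfunction is monotone, so it is correlated with $x$. In $\R^d$, Klartag \cite{Kl} uses Bochner's identity to bound this correlation from below when $V$ is uniformly convex; this is point (1) of the next lemma. We add a small Gaussian factor to $p$ in order to apply his argument, and then remove it.

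Assume for the moment that $p$ is centered and $C(p)=1$, so that $\E_p[|x|^2]\le d$. For $0<a\le1$, let $g_a\propto e^{-a|x|^2/4}$ satisfy $\|g_a\|=1$. Set $p_a=g_a^2p$ and $\sigma_a=C(p_a)^{-1/2}$, and write $\E_a$ for the mean under $p_a$. As $g_a$ decreases with $|x|$, we have $\E_a[|x|^2]\le d$. Since $p_a$ is uniformly log-concave, its generator has discrete spectrum. Let $f_a$ be an eigenfunction for the gap $\sigma_a^2$ with $\E_a[f_a^2]=1$, and let $u_a=\nabla f_a/\sigma_a$, so that $\E_a[|u_a|^2]=1$.

\begin{lemma}\label{lemgauss}
With this notation:
\begin{enumerate}
\item $|\E_a[u_a]|\ge\sqrt a/\sigma_a$;
\item $|x|f_a$ and $|x|u_a$ belong to $L^2(p_a)$;
\item $\sigma_a\le4\exp(\frac32\sqrt{ad})-3$;
\item $\|g_a-1\|\le a\sqrt{d/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $a$ from $f,u,g,\sigma$. By \eqref{intertw} for $p_a$, identity \eqref{IMS} applies to $u$ under $p_a$, with $W=H+a\Id$ and $s=\sigma^2$. By the Poincar\'e inequality for $p_a$, its left-hand side is at least $(\sigma^2+a)\E_a[\varphi^2|u|^2]-\sigma^2|\E_a[\varphi u]|^2$. Therefore
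\begin{equation}\label{key}
a\,\E_a[\varphi^2|u|^2]\le\E_a[|\nabla\varphi|^2|u|^2]+\sigma^2|\E_a[\varphi u]|^2 .
\end{equation}
Using $\chi_R\varphi$, this extends to all bounded Lipschitz $\varphi$. The choice $\varphi=1$ gives (1), and also $\sigma^2\ge a$.

The choice $\varphi=|x|\wedge R$ gives $\E_a[\varphi^2|u|^2]\le(1+\sigma^2d)/a$. Testing the eigenvalue equation against $\varphi^2f$, we find
\[
\E_a[\varphi^2f^2]=\E_a[\varphi^2|u|^2]+\frac2\sigma\E_a[\varphi f\ip{\nabla\varphi}u]\le\Big(\E_a[\varphi^2|u|^2]^{1/2}+\frac1\sigma\Big)^2\le\frac{(2+\sigma\sqrt d)^2}a .
\]
Letting $R\to\infty$ proves (2).

Multiplication by $g_a$ is an isometry from $L^2(p_a)$ onto $L^2(p)$ which turns $\nabla$ into $\nabla+ax/2$. Let $\Phi$ be a unit vector in the plane spanned by the orthonormal pair $g,gf$. Then
\[
\|(\nabla+ax/2)\Phi\|\le\sigma,\qquad \|x\Phi\|\le\sqrt d+\frac{2+\sigma\sqrt d}{\sqrt a}\le(3+\sigma)\sqrt{d/a}.
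\]
By the min-max principle,
\[
\sigma_{4a}\le\max_\Phi\|(\nabla+2ax)\Phi\|\le\sigma_a+\tfrac32(3+\sigma_a)\sqrt{ad},
\]
that is, $3+\sigma_{4a}\le(3+\sigma_a)(1+\frac32\sqrt{ad})$. Apply this to $a/4,a/4^2,\dots$ and multiply. Test functions in $C_c^\infty$ show that $\limsup_{a\to0}\sigma_a\le1$, and (3) follows.

Finally, $0\le\E_p[g]\le1$, so that
\[
\|g-1\|^2=2(1-\E_p[g])\le2\Var_p[g]\le2\|\nabla g\|^2\le a^2d/2 . \qedhere
\]
\end{proof}

To remove the Gaussian factor we use finite propagation speed, in the manner of \cite{CGT}.

\begin{theorem}\label{thmconv}
Assume (H) and let $0<\varepsilon\le1$. There is a unit vector $v\in\R^d$ whose spectral measure $\nu_v$ for the operator $\nabla\nabla^*$ satisfies
\begin{equation}\label{mass}
\nu_v\Big(\Big[\frac1{C(p)},\frac{(1+3\varepsilon/2)^2}{C(p)}\Big]\Big)\ge\frac{\varepsilon^4}{4800\,d}.
\end{equation}
Consequently, for every $n\ge1$,
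\[
\frac{C(p)^n}{10^5dn^4}\le\|\E_p[\tau_n]\|_\op\le C(p)^n .
\]
\end{theorem}

\begin{proof}
After a translation and a dilation, $p$ is centered and $C(p)=1$. Take $a=\varepsilon^4/(400d)$, so that $\sqrt{ad}=\varepsilon^2/20$. Lemma \ref{lemgauss}(3) gives $\sigma:=\sigma_a\le1+0.35\,\varepsilon^2$. Let $v$ be the unit vector in the direction of $\E_a[u_a]$.

On pairs made of a function and a vector field in $L^2(p)$, consider the self-adjoint operator
\[
\D(F,U)=(\nabla^*U,\nabla F).
\]
Put $\xi=(0,v)$ and $\psi=(F,U)=(g_af_a,g_au_a)$. Then $\|\xi\|=1$ and $\|\psi\|=\sqrt2$. A direct computation, with Lemma \ref{lemgauss}(2), shows that $\psi$ is in the domain of $\D$ and
\begin{equation}\label{almost}
\D\psi=\sigma\psi-\frac a2\big(\ip xU,\,xF\big).
\end{equation}
If $\varphi$ is bounded and 1-Lipschitz, multiplication by $\varphi$ preserves the domain of $\D$, and the commutator $[\D,\varphi]$ has norm at most 1. By Duhamel's formula, $[e^{it\D},\varphi]$ has norm at most $|t|$. Taking $\varphi=|x|\wedge R$ and $R\to\infty$, we obtain
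\begin{equation}\label{speed}
\big\||x|\,e^{it\D}\xi\big\|\le\sqrt d+|t| .
\end{equation}
Let $w(t)=\ip{e^{it(\D-\sigma)}\xi}\psi_p$. By \eqref{almost} and \eqref{speed}, $|w'(t)|\le a(\sqrt d+|t|)/\sqrt2$. Since $\E_a[u_a]=\E_p[g_aU]$, points (1) and (4) of Lemma \ref{lemgauss} give
\[
w(0)=\E_p\ip vU\ge\sqrt a/\sigma-a\sqrt{d/2}.
\]

Let $Z$ be a real random variable whose density is proportional to the squared Fourier transform of $\cos(\pi s)1_{|s|\le1/2}$. By Plancherel's identity $\E[Z^2]=\pi^2$, and the characteristic function $\phi$ of $Z$ vanishes outside $[-1,1]$. Therefore
\begin{align*}
\Big|\Big\langle\phi\Big(\frac{\D-\sigma}\varepsilon\Big)\xi,\psi\Big\rangle_p\Big|=\big|\E[w(Z/\varepsilon)]\big|
&\ge\frac{\sqrt a}\sigma-\frac a{\sqrt2}\Big(\sqrt d+\frac{\pi\sqrt d}\varepsilon+\frac{\pi^2}{2\varepsilon^2}\Big)\\
&\ge\sqrt a\,\Big(\frac1{1.35}-\frac{1+\pi+\pi^2/2}{20\sqrt2}\Big)\ge0.41\sqrt a .
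\end{align*}
As $|\phi|\le1$ and $\|\psi\|^2=2$, the spectral measure of $\xi$ for $\D$ gives mass at least $a/12$ to $[\sigma-\varepsilon,\sigma+\varepsilon]$. Now $\D^2$ acts as $\nabla\nabla^*$ on vector fields, and $\nu_v$ is supported in $[1,\infty[$ because $v$ is a gradient. This proves \eqref{mass}.

With $\varepsilon=1/n$ we get
\[
\ip v{\E_p[\tau_n]v}=\int s^{-n}\,d\nu_v(s)\ge\frac{e^{-3}}{4800\,dn^4}\ge\frac1{10^5dn^4}.
\]
The upper bound holds because $\Li$ has norm $C(p)$.
\end{proof}

\subsection{Contraction and mixing}

From now on $X_0$ has density $p$ and is independent of the noise.

\begin{theorem}\label{thmsync}
Under (H),
\[
\E|J_t|^2\le d\,e^{-\Lambda(p)t}\quad\text{for all }t\ge0,\qquad \lim_{t\to\infty}\frac1t\log\E|J_t|^2=-\Lambda(p).
\]
If $X'$ is driven by the same noise from an independent point of density $p$, then
\[
\E|X_t-X_t'|^2\le2d\,C(p)e^{-\Lambda(p)t}.
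\]
\end{theorem}

\begin{proof}
By \eqref{St}, $\E|J_t|^2=\ip\Id{S_t\Id}_p\le e^{-\Lambda(p)t}\|\Id\|^2=d\,e^{-\Lambda(p)t}$. Conversely, let $Y\in C_c^\infty$ be symmetric with $\|Y\|=1$ and $\pm Y\preceq c\,\Id$. By \eqref{trace} and Jensen's inequality,
\[
c^2\ip\Id{S_t\Id}_p\ge\ip Y{S_tY}_p\ge\exp(-t\ip Y{\A Y}_p).
\]
Optimizing over $Y$ gives the limit. For the last claim, fix the noise and apply \eqref{PI} to each coordinate of the 1-Lipschitz map $x\mapsto X_t^x$. This gives $\E|X_t-X'_t|^2\le2C(p)\E|J_t|^2$.
\end{proof}

Every log-concave density $p$ has a reversible diffusion, associated with the form $\E_p[|\nabla h|^2]$. If log-concave densities converge weakly to $p$, the finite-dimensional laws of their stationary diffusions converge to those of $p$. Both facts are proved in \cite{ASZ}.

\begin{theorem}\label{thminfo}
Under (H), for all $t>0$,
\[
I(X_0;X_t)\le-\frac d2\log\big(1-e^{-\Lambda(p)t}\big).
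\]
The same bound, with $1/C(p)$ in place of $\Lambda(p)$, holds for every log-concave density $p$ on $\R^d$.
\end{theorem}

\begin{proof}
Assume (H) and write $\Lambda=\Lambda(p)$. Let $q_t(x,y)$ be the density of $X_t^x$ with respect to $p(y)dy$. It is smooth, positive and symmetric.

We use the Bismut formula \cite{EL}, and recall its derivation. Let $\ell(r)=\Lambda e^{\Lambda r}/(e^{\Lambda t}-1)$, whose integral over $[0,t]$ is 1, and set
\[
\Xi=\frac1{\sqrt2}\int_0^t\ell(r)J_r^T\,dB_r .
\]
For $h\in C_c^\infty$ we have $h(X_t^x)=P_th(x)+\sqrt2\int_0^t\ip{\nabla P_{t-r}h(X_r^x)}{dB_r}$. The It\^o isometry then gives
\[
\E[h(X_t^x)\,\Xi]=\int_0^t\ell(r)\,\E\big[J_r^T\nabla P_{t-r}h(X_r^x)\big]dr=\nabla P_th(x).
\]
Hence $(\nabla_x\log q_t)(x,X_t^x)=\E[\Xi\,|\,X_t^x]$. By Jensen's inequality and Theorem \ref{thmsync},
\begin{equation}\label{fisher}
\iint\frac{|\nabla_xq_t(x,y)|^2}{q_t(x,y)}\,p(x)p(y)\,dx\,dy\le\frac12\int_0^t\ell(r)^2\,\E|J_r|^2\,dr\le\frac d2\,\frac\Lambda{e^{\Lambda t}-1}.
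\end{equation}
By the symmetry of $q_t$, we may replace $\nabla_x$ by $\nabla_y$ in \eqref{fisher}.

Since $V$ is convex, $D(\mathrm{Law}(X_t^x)|p)$ is finite for $t>0$, tends to 0, and obeys the dissipation identity \cite[Chapter 11]{AGS}:
\[
D(\mathrm{Law}(X_t^x)|p)=\int_t^\infty\!\!\int\frac{|\nabla_yq_r(x,y)|^2}{q_r(x,y)}\,p(y)\,dy\,dr .
\]
Integrate against $p(x)$ and use \eqref{fisher}. As $\int_t^\infty\Lambda(e^{\Lambda r}-1)^{-1}dr=-\log(1-e^{-\Lambda t})$, the first claim follows.

For a general log-concave $p$, let $\gamma_\eta$ be the density of $\mathcal N(0,\eta\Id)$. Then $p*\gamma_\eta$ satisfies (H), and $C(p*\gamma_\eta)\le C(p)+\eta$. So the bound holds for $p*\gamma_\eta$ with rate $1/(C(p)+\eta)$. Let $\eta\to0$, using \cite{ASZ} and the joint lower semicontinuity of relative entropy.
\end{proof}

By the Markov property, the relative entropy of $(X_0,X_t,\dots,X_{kt})$ with respect to an independent sample equals $kI(X_0;X_t)$. Thus one stationary trajectory, read at intervals $C(p)\log(kd/\varepsilon^2)$, yields $k+1$ points which are jointly within $\varepsilon\le1/2$ of an independent sample in total variation.

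The same holds in discrete time. The proximal sampler with step $\eta>0$ moves from $\widehat X_k$ to $y=\widehat X_k+\mathcal N(0,\eta\Id)$, and then draws $\widehat X_{k+1}$ from the density proportional to $p(x)e^{-|x-y|^2/(2\eta)}$.

\begin{theorem}\label{thmprox}
Let $p$ be any log-concave density on $\R^d$ and $\widehat X_0\sim p$. For all $k\ge0$,
\[
I(\widehat X_0;\widehat X_{k+1})\le\frac{d\,C(p)}\eta\Big(1+\frac\eta{C(p)}\Big)^{-k/2}.
\]
\end{theorem}

\begin{proof}
If $p$ is replaced by $p*\gamma_\varepsilon$ and $\varepsilon\to0$, the law of $(\widehat X_0,\widehat X_{k+1})$ converges in total variation. It is therefore enough to treat Gaussian convolutions of log-concave densities. Write $C=C(p)$ and $e^{-V_r}=p*\gamma_{\eta-r}$ for $0\le r\le\eta$. Each $V_r$ is convex, with $C(e^{-V_r})\le C+\eta-r$. Its derivatives of any fixed order at least two are bounded uniformly in $r$, because they are given by cumulants of uniformly log-concave laws.

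By time reversal of Brownian motion (see \cite{CCSW}), the second half of a step is realized by solving $dZ_r=-\nabla V_r(Z_r)dr+dB_r$ on $[0,\eta]$ from $Z_0=y$. In the stationary chain, $Z_r$ has density $e^{-V_r}$. One step is thus a random 1-Lipschitz map. Define $\widehat S$ from this map and its Jacobian as in \eqref{St}. It preserves the class of smooth symmetric fields which are bounded together with all their derivatives.

Let $M$ be in this class, let $J_{r,\eta}$ be the Jacobian of $Z_r\mapsto Z_\eta$, and put
\[
M_r(z)=\E[J_{r,\eta}^TM(Z_\eta)J_{r,\eta}\,|\,Z_r=z],\qquad H_r=\nabla^2V_r .
\]
Since $J_{0,r}^TM_r(Z_r)J_{0,r}$ is a martingale, $M_r(Z_r)$ has drift $(H_rM_r+M_rH_r)(Z_r)$. It\^o's formula and Proposition \ref{propvec}, applied to each column, give
\[
\frac d{dr}\E|M_r(Z_r)|^2=\E\big[\big(|\nabla M_r|^2+4\tr(M_rH_rM_r)\big)(Z_r)\big]\ge\frac{\E|M_r(Z_r)|^2}{C+\eta-r}.
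\]
Hence $\E|M_0(Z_0)|^2\le(1+\eta/C)^{-1}\|M\|^2$. As $\widehat SM=M_0*\gamma_\eta$, Jensen's inequality gives $\|\widehat SM\|\le(1+\eta/C)^{-1/2}\|M\|$.

Run a second chain $\widehat X'$ with the same noise from an independent point of density $p$. As in Theorem \ref{thmsync},
\[
\E|\widehat X_k-\widehat X'_k|^2\le2C\ip\Id{\widehat S^k\Id}_p\le2dC(1+\eta/C)^{-k/2}.
\]
Given $\widehat X_0$, the point $\widehat X'_k$ has density $p$. The relative entropy between $\mathcal N(x,\eta\Id)$ and $\mathcal N(x',\eta\Id)$ is $|x-x'|^2/(2\eta)$. Convexity of relative entropy and the data processing inequality therefore give $I(\widehat X_0;\widehat X_{k+1})\le\E|\widehat X_k-\widehat X_k'|^2/(2\eta)$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[The Gaussian case]
Let $p$ be Gaussian with covariance $\Sigma$. Then $J_t=e^{-t\Sigma^{-1}}$, so $\Lambda(p)=2/C(p)$ and $\kappa(p)=1/C(p)$. Moreover $T=\Sigma$ and $\tau_n=\Sigma^n$. If $\Sigma=\Id$, then $I(X_0;X_t)=-\frac d2\log(1-e^{-2t})$, and the first bound of Theorem \ref{thminfo} is an equality for all $t$.
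\end{example}

\begin{example}[Logistic coordinates]\label{exlogistic}
Let $p(x)=\prod_{j=1}^d(2\cosh(x_j/2))^{-2}$. Then $\Lambda(p)=1/C(p)=1/4$. So the constant in $1/C(p)\le\Lambda(p)$ is optimal as well. Here the scalar gauges $N=g(x)|v|$, which only see the smallest eigenvalue of $H$, give a lower bound on the gap that tends to $0$ as $d\to\infty$. They would not suffice for Theorem 1.
\end{example}

\begin{example}[Radial densities]\label{exradial}
Let $d\ge2$ and let $p$ be radial, with $\rho>0$ in (H). If $p$ is not Gaussian, then $\kappa(p)<1/C(p)$. Hence the identity \eqref{CW1} already fails for $p\propto\exp(-|x|^2-|x|^4)$ in the plane.
\end{example}

\begin{example}[A ring]\label{exring}
Let $d=2$ and $R\ge4$. Let $V_R$ be smooth and radial, equal to $(|x|-R)^2/2$ for $|x|\ge1/R$, and within $2$ of that function elsewhere. For $p_R\propto e^{-V_R}$ we have $C(p_R)=O(R^2)$, while $\kappa(p_R)\le O(e^{-R^2/8})$. So without convexity, the factor $2$ in $1/C(p)\le2\kappa(p)$ cannot be replaced by any constant.
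\end{example}

\appendix

\section{Further proofs}\label{sec:further}

\begin{proof}[Proof of Lemma \ref{lemFK}]
We only use that \eqref{SDE} does not explode and preserves $p$, which is true whenever $H$ is bounded from below. For (1), take the scalar product of $\mathcal KU=sU$ with $\varphi^2U$, integrate by parts and keep the real part.

For (2), we may add a constant to $W$ and assume $W\succeq0$. Let $U\in L^2(p)$ be orthogonal to $(\mathcal K+1)C_c^\infty$. By elliptic regularity, $U$ is smooth and $\mathcal KU=-U$. Then \eqref{IMS} gives $\|\chi_RU\|^2\le\E_p[|\nabla\chi_R|^2|U|^2]\to0$, so $U=0$. This proves essential self-adjointness.

Since $\|R_t\|_\op\le1$, the Markov property shows that the expectation in (2) defines a contraction semigroup on $L^2(p)$. It is strongly continuous, by dominated convergence on $C_c^\infty$. By It\^o's formula its generator extends $-\mathcal K$ on $C_c^\infty$. The closure of $-\mathcal K$ has no proper dissipative extension, so it equals that generator.
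\end{proof}

\begin{proof}[Proof of Proposition \ref{propvec}]
Put $\lambda=1/C(p)$. The vector fields with components in $H^1(p)$ and $\Q(u)<\infty$ form a Hilbert space for $\Q(u)+\|u\|^2$. Let $s$ be the infimum of $\Q(u)$ over its elements with $\|u\|=1$. We suppose that $s<\lambda$ and derive a contradiction.

\emph{Step 1: there is a minimizer.} Let $u_k$ be a minimizing sequence converging weakly to $u$, and $r_k=u_k-u$. Then $\E_p[r_k]\to0$, so \eqref{PI} and $H\succeq0$ give $\Q(r_k)\ge\lambda\|r_k\|^2-o(1)$. Also $\Q(u_k)=\Q(u)+\Q(r_k)+o(1)$ and $\|r_k\|^2\to1-\|u\|^2$. Hence
\[
s\ge\Q(u)+\lambda(1-\|u\|^2)\ge s\|u\|^2+\lambda(1-\|u\|^2).
\]
It follows that $\|u\|=1$ and $\Q(u)=s$. So $u$ is smooth and $(-\LS+H)u=su$.

If $s=0$, then $u$ is a nonzero constant with $Hu\equiv0$. Then $V$ is affine on every line parallel to $u$, and $e^{-V}$ is not integrable. Thus $0<s<\lambda$.

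\emph{Step 2: a smooth $f\in L^2(p)$ with $-\LS f=sf$ vanishes.} By \eqref{IMS} with $\varphi=\chi_R$ and Fatou's lemma, $\|\nabla f\|^2\le s\|f\|^2$. Then $s\E_p[\chi_Rf]=\E_p\ip{\nabla\chi_R}{\nabla f}\to0$, so $f$ is centered. Since $s<\lambda$, \eqref{PI} forces $f=0$.

\emph{Step 3: $\delta u=0$.} Applying \eqref{Bochner} to $\chi_Ru$ and using Fatou's lemma, we see that $\delta u\in L^2(p)$. By \eqref{intertw}, $-\LS\,\delta u=s\,\delta u$, and Step 2 applies.

\emph{Step 4: $u$ is a gradient.} Differentiating the equation of $u$ gives
\[
-\LS\partial_iu_j+\sum_k\big(H_{ik}\partial_ku_j+H_{jk}\partial_iu_k+u_k\,\partial_{ijk}V\big)=s\,\partial_iu_j .
\]
Let $\omega_{ij}=\partial_iu_j-\partial_ju_i$, which lies in $L^2(p)$. The third derivatives of $V$ cancel in the difference, so $\A\omega=s\omega$. Combining \eqref{columns}, the definition of $s$, and \eqref{IMS}, we get
\[
s\|\chi_R\omega\|^2+\E_p[\chi_R^2\tr(\omega H\omega^T)]\le\ip{\chi_R\omega}{\A(\chi_R\omega)}_p=s\|\chi_R\omega\|^2+\E_p[|\nabla\chi_R|^2|\omega|^2].
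\]
Letting $R\to\infty$ and using $H\succeq0$, we obtain $\omega H=0$. By antisymmetry $H\omega=0$ too. Hence $-\LS\omega=s\omega$ entry by entry, and $\omega=0$ by Step 2.

Thus $u=\nabla h$ for a smooth function $h$, and $-\LS h=\delta u=0$. By \eqref{intertw}, $su=-\nabla\LS h=0$. This contradicts $s>0$ and $\|u\|=1$.
\end{proof}

\section{Proofs for Section \ref{sec:ex}}\label{sec:proofex}

\begin{proof}[Proof of Example \ref{exlogistic}]
When $d=1$ we have $V'=\tanh(x/2)$, and $g=\cosh(x/2)$ satisfies $-\LS g+V''g=g/4$. So $C(p)\le4$ by Proposition \ref{propdom}, and this holds for all $d$ by tensorization. Let $\chi\neq0$ be smooth and supported in $[1,2]$. Since $V'\to1$ and $V''\to0$ at $+\infty$, the Rayleigh quotient of $\A$ at $e^{x_1/2}\chi(x_1/R)e_1e_1^T$ tends to $1/4$ as $R\to\infty$. Hence $1/4\le1/C(p)\le\Lambda(p)\le1/4$.

If $N=g(x)|v|$ satisfies $\G N\le-kN$, then $k\le-\LS g/g+\lambda_{\min}(H)$. Integration by parts gives $\E_p[-\chi_R^2\LS g/g]\le\|\nabla\chi_R\|^2\to0$. Therefore
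\[
k\le\E_p[\lambda_{\min}(H)]=\tfrac12\E_p\big[\min_j\cosh(x_j/2)^{-2}\big],
\]
which tends to $0$ as $d\to\infty$.
\end{proof}

\begin{proof}[Proof of Example \ref{exradial}]
The spectrum of $-\LS$ is discrete. Let $\mathcal E$ be the eigenspace for $\lambda=1/C(p)$. The argument for Lemma \ref{lemgauss}(1) shows that $f\mapsto\E_p[\nabla f]$ is injective on $\mathcal E$. This map commutes with the orthogonal group, so it is onto $\R^d$. Its inverse is $v\mapsto\ip{F}v$ for an equivariant map $F$, which must have the form $F(x)=h(|x|)x$. If $h$ is constant, then $\nabla V=-\LS x=\lambda x$ and $p$ is Gaussian. So $h'\not\equiv0$.

Put $\zeta=x_1+ix_2$, $x^\perp=(-x_2,x_1,0,\dots,0)$ and
\[
u=\nabla(h\zeta)=h\,(e_1+ie_2)+h'\zeta\,x/|x| .
\]
By \eqref{intertw}, \eqref{IMS} and Fatou's lemma, $\Q(u)\le\lambda\|u\|^2$. So \eqref{dom} extends to $u$ by truncation. The derivative of $u$ along $x^\perp$ is $h'\zeta(ix+x^\perp)/|x|$, and its bilinear product with $\bar u$ equals $ih'^2|\zeta|^2$.

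Take $b=\varepsilon\chi(|x|)x^\perp$, where $\chi\ge0$ is smooth, compactly supported in $]0,\infty[$, and $\chi h'\not\equiv0$. Then
\[
\kappa(p)\|u\|^2\le\E_p\big[|\nabla_bu|^2+\ip{Hu}u\big]=\Q(u)+2\varepsilon\,\E_p[\chi h'^2|\zeta|^2]+O(\varepsilon^2).
\]
For small negative $\varepsilon$, the right-hand side is less than $\lambda\|u\|^2$.
\end{proof}

\begin{proof}[Proof of Example \ref{exring}]
Under the density proportional to $e^{-(|x|-R)^2/2}$, the polar coordinates $r,\theta$ are independent, and each has Poincar\'e constant at most 1. Conditioning on $\theta$ and using the Cauchy-Schwarz inequality,
\[
\Var[h]\le\E[(\partial_rh)^2]+\E\big[\E[\partial_\theta h\,|\,\theta]^2\big]\le\E[(\partial_rh)^2]+\E[r^2]\,\E[(\partial_\theta h/r)^2].
\]
A perturbation of the potential by at most 2 changes the Poincar\'e constant by a factor at most $e^4$. So $C(p_R)=O(R^2)$.

The Hessian of $V_R$ is bounded, so Proposition \ref{propdom} applies. Let $\chi$ be smooth, supported in $[1/4,4]$ and equal to 1 on $[1/2,2]$, and put $u=\chi(|x|/R)\,x^\perp/|x|^2$. Then $\delta u=0$, and the identity in \eqref{Bochner} gives $\Q(u)=\E_{p_R}[(\partial_1u_2-\partial_2u_1)^2]$. The integrand is $O(R^{-4})$ and vanishes where $\big||x|-R\big|<R/2$. Hence $\Q(u)=O(R^{-4}e^{-R^2/8})$, while $\|u\|^2$ is of order $R^{-2}$. The claim follows from \eqref{dom} with $b=0$.
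\end{proof}

\end{document}
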